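\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TC}{\textsc{Token Computation}}
\newcommand{\PairUp}{\textsc{PairUp}}

\title{Computation-Aware Data Aggregation by Greedy Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \TC{} problem of Haeupler, Hershkowitz, Kahng and Procaccia, an $n$-node network must merge one token per node into a single token. Sending a token takes $t_m$ rounds and merging two takes $t_c$ rounds. Their main result is a randomized $O(\log n\cdot\log\frac{\OPT}{t_m})$-approximation for the shortest schedule on arbitrary graphs. Its proof rounds a linear program, invokes the $O(\text{congestion}+\text{dilation})$ packet routing theorem, and treats $t_c>t_m$ and $t_c\le t_m$ separately.

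We give a short proof of a stronger statement: there is a deterministic $O(\log n)$-approximation for all $t_c$ and $t_m$. The algorithm pairs up tokens greedily, and its analysis needs nothing beyond augmenting paths. We also give short proofs of their two other theorems, the optimal algorithm for complete graphs and the $1.5$ hardness of approximation.
\end{abstract}

\section{Introduction}

Many distributed computations reduce one value per machine to a single value, such as a sum or an intersection. When the values are large, moving a value and merging two values both take time, and a good schedule must overlap the two. Haeupler, Hershkowitz, Kahng and Procaccia~\cite{HHKP} formalized this scheduling problem. They solved it exactly on complete graphs, and they gave a hardness result and an approximation algorithm for arbitrary graphs.

Their approximation algorithm samples paths from a multicommodity flow LP, discards the congested ones, and splices and orients the rest. It then schedules these paths by one of two routines, depending on which cost is larger. One of the routines rests on the packet routing theorem of Leighton, Maggs and Rao~\cite{LMR,Roth}. Their proof for complete graphs splits into cases in the same way. This suggests two questions:
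\begin{enumerate}
\item \textit{Do elementary tools suffice to schedule aggregation on an arbitrary network?}
\item \textit{Can one argument cover all values of the two costs?}
\end{enumerate}
We answer both affirmatively.

\subsection{The Model and Problem}

\paragraph{The \textsc{Token Network} Model.}
We are given a connected graph $G=(V,E)$ on $n\ge2$ nodes and positive integers $t_c,t_m$. As in~\cite{HHKP}, both costs are at most $\mathrm{poly}(n)$. Time $t$ is the moment at which $t$ rounds have elapsed. A node performs one operation at a time, on tokens that it holds when the operation starts. A \emph{send} lasts $t_m$ rounds and, when it ends, delivers one token to a neighbor. A \emph{computation} lasts $t_c$ rounds and, when it ends, replaces two tokens by one. Receiving and storing tokens are free.

\paragraph{The \TC{} Problem.}
At time $0$ each node holds one token. A schedule is \emph{valid} if it leaves one token in the network, and its \emph{length} is the time at which its last operation ends. We write $\OPT$ for the minimum length of a valid schedule. Absorbing the leaves of a spanning tree one at a time shows that
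\begin{equation}\label{eq:opt}
\OPT\le (n-1)(t_c+t_m)=\mathrm{poly}(n).
\end{equation}

\subsection{Our Results}

Our theorems are numbered like their counterparts in~\cite{HHKP}. The main one is Theorem~\ref{thm:apx}, and its proof does not depend on the other two.

\paragraph{Optimal Algorithm on Complete Graphs (Section~\ref{sec:complete}).}
We reprove that greedy aggregation on a recursively defined tree is optimal. The original lower bound puts an optimal schedule through a sequence of normal forms. We replace this by one inequality on the number of tokens that remain at each time.

\paragraph{Hardness and Approximation on Arbitrary Graphs (Section~\ref{sec:arb}).}
We give a deterministic algorithm whose schedule has length at most $3\lceil\log_{4/3}n\rceil\cdot\OPT$. This implies the $O(\log n\cdot\log\frac{\OPT}{t_m})$ guarantee of~\cite{HHKP}, by a different algorithm.\footnote{As usual, a logarithm inside $O(\cdot)$ is read as being at least $1$. This matters only when $\OPT<2t_m$. In that case no token can be forwarded, and it is optimal for all nodes to send directly to one node adjacent to all the others.} The idea is to decide only \emph{how many} pairs of tokens meet at each node, and never which tokens meet. Routing then becomes a single-commodity flow problem, whose integral solutions are already schedules. We also shorten the hardness proof.

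\subsection{Terminology}

The $n$ initial tokens are \emph{singletons}. A token \emph{contains} itself and every token that was merged into it, directly or indirectly.

We use two textbook facts about networks with integer capacities~\cite{FF}. First, an integral flow that is not maximum can be increased by one unit along a simple source--sink path in its residual network. Second, an integral flow in an acyclic network decomposes into unit source--sink paths. All our flows have value at most $n$, so maximum flows are found in polynomial time.

\section{Related Work}

The closest work is~\cite{HHKP}, from which we keep several ideas: the $O(\log n)$ phases of pairing, the parity argument that extracts pairs from an optimal schedule (Lemma~\ref{lem:large}), the optimal trees, and the reduction from dominating set. A footnote there observes that techniques of Srinivasan and Teo~\cite{ST} remove the second logarithm when $t_c>t_m$, but do not readily cover $t_c\le t_m$. We know of no earlier $O(\log n)$ bound for all costs.

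Aggregation resembles broadcast run backward. Repeated pairing of terminals goes back at least to Ravi's algorithm for telephone broadcast~\cite{Ravi}. Bar-Noy, Guha, Naor and Schieber~\cite{BGNS} obtained a logarithmic ratio by linear programming, also in the presence of link delays. Elkin and Kortsarz gave a combinatorial logarithmic algorithm~\cite{EK05} and a sublogarithmic one~\cite{EK06} for telephone broadcast. These models do not distinguish relaying a message from duplicating it, which is the reverse of merging. Marques Domingues, Mathieu and Patt-Shamir~\cite{MMP} give a logarithmic approximation for aggregation in a different, unsplittable-flow model.

Our tools are classical. Time-expanded networks are due to Ford and Fulkerson~\cite{FF}. They appear in the LP of~\cite{HHKP} and, recently, in work on directed multicast~\cite{KS}. Lemma~\ref{lem:greedy} is the known factor-$2$ guarantee of the greedy algorithm for matroid parity~\cite{Jen,KH}, specialized to flows, and we prove it directly. Our contribution is to cast a whole phase, including its timing, in this form.

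On complete networks, Cidon, Gopal and Kutten~\cite{CGK} found optimal aggregation algorithms in an earlier model with both computation and communication delays. Generalized Fibonacci trees are optimal for broadcast in the postal model~\cite{BK}, and optimal summation is derived from optimal broadcast in the LogP model~\cite{KSS}. Our Lemma~\ref{lem:count} adapts the counting argument of Bar-Noy and Kipnis~\cite{BK}, with time reversed.

\section{Optimal Algorithm for Complete Graphs}\label{sec:complete}

We recall the rooted trees $T(R)$ of~\cite{HHKP}. For an integer $R<t_c+t_m$, the tree $T(R)$ is a single node. Otherwise it is $T(R-t_c)$ with a copy of $T(R-t_c-t_m)$ attached below the root. Its size $F(R)$ therefore satisfies
\[
F(R)=\begin{cases}1&\text{if }R<t_c+t_m,\\ F(R-t_c)+F(R-t_c-t_m)&\text{otherwise.}\end{cases}
\]
Let $R^*$ be the least $R\ge 0$ with $F(R)\ge n$. Let $T_n^*$ be obtained from $T(R^*)$ by deleting leaves until $n$ nodes remain.

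\begin{definition}[Greedy Aggregation]
On a rooted tree, each node computes whenever it is free and holds two tokens. A node other than the root sends to its parent as soon as it has merged the tokens of all its children with its own.\footnote{Thus only leaves send at time $0$. Definition~1 of~\cite{HHKP} is worded so that all non-root nodes do, but the schedule analyzed in their Lemma~1 is the one defined here.}
\end{definition}

\begin{theorem}\label{thm:complete}
For all $t_c,t_m$, greedy aggregation on $T_n^*$ is an optimal schedule for the complete graph $K_n$. It has length $R^*$ and can be computed in polynomial time.
\end{theorem}

We prove the upper bound first and then the lower bound.

\begin{lemma}\label{lem:tree}
For $R\ge0$, greedy aggregation ends by time $R$ on every subtree of $T(R)$ that includes the root.
\end{lemma}

\begin{proof}
By induction, $T(R)$ has a valid schedule of length at most $R$ in which each node merges its children's tokens into its own one at a time and then, unless it is the root, sends to its parent. Indeed, for $R\ge t_c+t_m$, run the schedules of the two constituent trees side by side. The root of $T(R-t_c-t_m)$ sends at time $R-t_c-t_m$, and the root of $T(R-t_c)$ computes at time $R-t_c$.

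Deleting a leaf, its send, and the computation that absorbs its token leaves a schedule of the same form. At each node, greedy aggregation performs the same number of computations and then the same send, each as early as possible. By induction from the leaves, it finishes no later.
\end{proof}

\begin{lemma}\label{lem:count}
If an $n$-node graph has a valid schedule of length $R$, then $n\le F(R)$.
\end{lemma}

\begin{proof}
Let $m(t)$ be $n$ minus the number of computations that start before time $t$. This is the number of tokens left after carrying out exactly those computations. We claim that
\begin{equation}\label{eq:count}
m(t)-m(t+t_c)\le m(t+t_c+t_m).
\end{equation}
The left side counts the computations that start in $[t,t+t_c)$. They take place at distinct nodes, and they end at time $t+t_c$ or later. So no token containing one of their outputs reaches a different node before time $t+t_c+t_m$, and no computation that starts before then brings two of these outputs together. The outputs thus lie in distinct tokens among those counted by $m(t+t_c+t_m)$, which proves~\eqref{eq:count}.

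Now $m(t)\le F(R-t+t_m)$ follows by downward induction on $t$. For $t>R-t_c$ both sides equal $1$. For $t\le R-t_c$, apply~\eqref{eq:count} and the recurrence for $F$. Finally, no node holds two tokens before time $t_m$, so $n=m(t_m)\le F(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The schedule has length at most $R^*$ by Lemma~\ref{lem:tree}, and $R^*\le\OPT$ by Lemma~\ref{lem:count}. It is computable in polynomial time because $R^*$ is polynomial by~\eqref{eq:opt}, and because $F(R^*)<2n$ by the recurrence and the minimality of $R^*$.
\end{proof}

\section{Hardness and Approximation for Arbitrary Graphs}\label{sec:arb}

On arbitrary graphs we must settle for an approximation. The following theorem is proved in Appendix~\ref{app:hard}.

\begin{theorem}\label{thm:hard}
Let $\epsilon=\epsilon(n)\in(0,\frac12]$ satisfy $1/\epsilon=o(\log n)$. Unless $\mathrm P=\mathrm{NP}$, \TC{} has no polynomial-time $(1.5-\epsilon)$-approximation.
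\end{theorem}

The rest of this section proves our main theorem.

\begin{theorem}\label{thm:apx}
\PairUp{} (Algorithm~\ref{alg:main}) is a deterministic polynomial-time algorithm that returns a valid schedule of length at most $3\lceil\log_{4/3}n\rceil\cdot\OPT$.
\end{theorem}

\subsection{Interchangeable Tokens (Warmup)}

Suppose that the remaining tokens sit on a set $W$ of nodes, one per node. We want to eliminate a constant fraction of them in $O(\OPT)$ rounds. If each token must reach a partner other than itself, then each token is its own commodity, and we are led to LP rounding.

But a node can merge any two tokens. So it is enough to ask that $2p(v)$ tokens, no matter which, arrive at each node $v$. Whether this can be done by a deadline $h$ is a maximum flow question. If moreover $p(v)\le h/t_c$, then the merging takes $O(h)$ rounds. It remains to choose $p$, and we will see that a greedy choice is good enough.

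\subsection{Approximation Algorithm}

Fix a set $W\subseteq V$ and a positive integer $h$, and let $L=\lfloor h/t_m\rfloor$. We build an acyclic network with a source $s$, copies $v_0,\dots,v_L$ of each node $v$, and \emph{gates} $g_{v,1},\dots,g_{v,L}$ for each node $v$. For $1\le i\le L$, passing through $g_{v,i}$ stands for being sent by $v$ in the $i$th slot of $t_m$ rounds. The arcs are:
\begin{itemize}
\item $s\to w_0$, of capacity $1$, for each $w\in W$;
\item the \emph{waiting arcs} $v_{i-1}\to v_i$, of capacity $n$;
\item $v_{i-1}\to g_{v,i}$, and $g_{v,i}\to u_i$ for each neighbor $u$ of $v$, all of capacity $1$.
\end{itemize}

\begin{definition}[Plan]
A \emph{plan} for $(W,h)$ is a function $p:V\to\{0,1,\dots,\lfloor h/t_c\rfloor\}$ for which there is a family of paths from $s$, respecting the capacities, with exactly $2p(v)$ paths ending at $v_L$ for every $v$. Its \emph{size} is $|p|=\sum_vp(v)$. A plan is \emph{maximal} if increasing any one of its values by $1$ does not give a plan.
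\end{definition}

To test whether such paths exist, and to find them, add a sink $z$ with arcs $v_L\to z$ of capacity $2p(v)$ and check for a flow of value $2|p|$. To find a maximal plan, start from $p=0$ and increase values by $1$ for as long as possible. There are at most $n/2$ increases, so this takes $O(n^2)$ maximum flow computations.

\begin{algorithm}[h]
\caption{\PairUp}\label{alg:main}
\begin{algorithmic}
\Statex \textbf{Input:} $G=(V,E)$, $t_c$, $t_m$
\Statex \textbf{Output:} A valid schedule
\State $W\gets V$
\While{$|W|>1$}
\State For $h=1,2,\dots$, find a maximal plan $p$ for $(W,h)$, stopping once $|p|\ge(|W|-1)/4$
\State Append the schedule that Lemma~\ref{lem:route} gives for $p$
\State $W\gets$ the set of nodes that now hold a token
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsubsection{Producing Large Plans}

We show that a large plan exists once $h\ge\OPT$, and that every maximal plan is at least half as large.

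\begin{lemma}\label{lem:large}
If $h\ge\OPT$, then for every $W\subseteq V$ there is a plan for $(W,h)$ of size $\lfloor|W|/2\rfloor$.
\end{lemma}

\begin{proof}
Put a pebble on the singleton of each node of $W$, and run an optimal schedule for the original instance. Pebbles travel with their tokens. When a computation involves exactly one pebble, that pebble passes to the output. When it involves two, both are \emph{dropped} at that node and never move again. Thus no token ever carries two pebbles.

Let $q(v)$ be the number of pairs dropped at $v$. Each pair uses one computation of $v$, so $q(v)\le\lfloor h/t_c\rfloor$. Only one token is left at the end, so all pebbles but at most one are dropped. Hence $\sum_vq(v)=\lfloor|W|/2\rfloor$.

Assign to a send that ends at time $t$ the slot $\lfloor t/t_m\rfloor\in\{1,\dots,L\}$. Consecutive moves of a pebble end at least $t_m$ apart, so their slots strictly increase. A pebble that starts at $w$ and is dropped at $v$ therefore traces a path $s\to w_0\to\dots\to v_L$. This path uses the gate $g_{u,i}$ if $u$ sends the pebble in slot $i$, and waiting arcs otherwise. Two sends by the same node also end at least $t_m$ apart, and each send carries at most one pebble. So no gate is used twice, the paths respect the capacities, and $q$ is a plan.
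\end{proof}

\begin{lemma}\label{lem:greedy}
If $p$ is a maximal plan and $q$ is any plan for $(W,h)$, then $|p|\ge|q|/2$.
\end{lemma}

\begin{proof}
Add a sink $z$ with arcs $v_L\to z$ of capacity $2\max\{p(v),q(v)\}$. The paths of $q$ show that the maximum flow value is at least $2|q|$. Start from the flow given by the paths of $p$ and augment it to an integral maximum flow. Let $x(v)$ be the final flow on $v_L\to z$. A simple augmenting path never leaves $z$, so $x(v)\ge2p(v)$ for all $v$.

If $q(v)\le p(v)$, then $x(v)=2p(v)$ by the capacity of the arc. If $q(v)>p(v)$, then $x(v)\le2p(v)+1$. Otherwise we could decompose the flow into paths and discard the surplus ones to obtain a plan with $p(v)$ increased by $1$; the new value is allowed because it is at most $q(v)$. In both cases $x(v)\le2p(v)+q(v)$. Summing over $v$ gives $2|q|\le2|p|+|q|$.
\end{proof}

\subsubsection{Routing Along a Plan}

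The paths of a plan already say when each token moves, so no routing theorem is needed.

\begin{lemma}\label{lem:route}
Suppose that each node of $W$ holds one token and no other node holds any. A plan $p$ for $(W,h)$ yields a schedule of length at most $3h$, after which each node holds at most one token and at most $|W|-|p|$ tokens remain.
\end{lemma}

\begin{proof}
The token of $w$ follows the path that begins with $s\to w_0$ if there is one, and otherwise stays put. When its path uses $g_{v,i}\to u_i$, node $v$ sends it to $u$ starting at time $(i-1)t_m$. Each gate is used at most once, so the sends of a node do not overlap.

At time $Lt_m\le h$, node $v$ holds $2p(v)$ routed tokens and at most one unrouted token. It now merges all of them. This takes at most $2p(v)$ computations, and hence at most $2h$ rounds. It also takes at least $p(v)$ computations, since $2p(v)-1\ge p(v)$ whenever $p(v)\ge1$. Each computation eliminates one token.
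\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Consider one iteration of the while loop. By Lemmas~\ref{lem:large} and~\ref{lem:greedy}, every maximal plan for $(W,\OPT)$ has size at least $\frac12\lfloor|W|/2\rfloor\ge(|W|-1)/4$. So the search stops at some $h\le\OPT$, and by~\eqref{eq:opt} it takes polynomial time. By Lemma~\ref{lem:route}, the iteration adds at most $3\,\OPT$ rounds, leaves at most one token per node, and multiplies $|W|-1$ by at most $3/4$. Initially $|W|-1<n$, so one token remains after at most $\lceil\log_{4/3}n\rceil$ iterations.
\end{proof}

\section{Future Work}

The best possible approximation ratio still lies between $1.5$ and $O(\log n)$. Our algorithm spends $O(\OPT)$ rounds per phase and removes only a constant fraction of the tokens. Gathering larger groups in each phase might give a sublogarithmic ratio, as is known for telephone broadcast~\cite{EK06}.

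Our proof of Theorem~\ref{thm:apx} never traverses an edge backward, so it also applies to directed networks that admit a valid schedule. It does rely on all links having the same delay when it rounds time to slots. We leave link-dependent delays open.

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We start from the same hardness result as~\cite{HHKP}. There is a constant $c>0$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates minimum dominating set on $k$-node graphs within a factor $c\log k$. This is the logarithmic hardness of set cover~\cite{RS,DS}, transferred by the standard reduction. Our construction is that of~\cite{HHKP} without its pendant nodes. These serve there to force the final token onto one particular node, which we do not need.

Let $G_0$ be a graph on $k$ nodes whose smallest dominating set has size $\gamma$. Let $G$ consist of $k+1$ disjoint copies of $G_0$ and a \emph{hub} adjacent to all their nodes, so that $n=k(k+1)+1$. Set $t_c=1$, and leave $t_m$ as a parameter.

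\begin{lemma}\label{lem:hard}
We have $\OPT\le2t_m+2k\gamma$. Conversely, any valid schedule of length less than $3t_m$ yields, in polynomial time, a dominating set of $G_0$ of size less than $3t_m/k$.
\end{lemma}

\begin{proof}
Fix a minimum dominating set in each copy. Every other node of the copy sends to a neighbor in this set. The dominating nodes merge what they hold and send to the hub, which merges everything. This takes at most $t_m+(k-1)+t_m+(k+1)\gamma\le2t_m+2k\gamma$ rounds.

Now take a valid schedule of length less than $3t_m$. Each singleton is carried by at most two sends. At least $k$ copies do not hold the final token. Every singleton of such a copy must reach the hub by its first or second send, so the nodes of the copy that send to the hub dominate the copy.

The hub starts with one token, ends with at most one, and loses one token per operation. It therefore receives no more tokens than it performs operations, and so fewer than $3t_m$. Hence one of the $k$ copies has fewer than $3t_m/k$ nodes that send to the hub.
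\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that we have a polynomial-time $(1.5-\epsilon)$-approximation. Run it on $G$ for every $t_m\le k^3$, apply Lemma~\ref{lem:hard} whenever the schedule has length less than $3t_m$, and return the smallest dominating set found.

Since $1/\epsilon=o(\log n)=o(\log k)$, the value $t_m=\lceil2k\gamma/\epsilon\rceil$ is among those tried once $k$ is large. For this value $\OPT\le(2+\epsilon)t_m$, so the schedule has length at most $(1.5-\epsilon)(2+\epsilon)t_m<3t_m$. We obtain a dominating set of size less than
\[
\frac{3t_m}{k}\le\frac{6\gamma}{\epsilon}+\frac3k=o(\log k)\cdot\gamma .
\]
Solving the finitely many smaller instances exactly gives a polynomial-time $c\log k$-approximation for minimum dominating set, so $\mathrm P=\mathrm{NP}$.
\end{proof}

\end{document}
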